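# Virtual anisotropic diagrams and the rigidity of Kerov's central measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerov's summation formula for Jack symmetric functions is a Pieri identity evaluated at a rectangle with complex sides. Every multiplicative functional on the algebra of shifted symmetric functions gives a formula of the same kind. We determine when its terms are positive, so that it defines a central Markov chain on the Young graph. If neither $\alpha$ nor $1/\alpha$ is an integer, this happens exactly for the admissible complex rectangles with a Young diagram cut out of the corner. For every $\alpha\ne1$ the same answer holds among complex diagrams with any finite number of corners.

## Introduction

Fix $\alpha>0$. Give the box $\square=(i,j)$ the content $c(\square)=(j-1)\alpha-(i-1)$, and put $\varphi(\lambda)=\prod_{\square\in\lambda}(\alpha\,\mathrm{arm}+\mathrm{leg}+1)^{-1}$. Let $\varkappa_\alpha(\lambda,\Lambda)$ be the coefficient of the Jack function $P_\Lambda$ in $p_1P_\lambda$. Kerov [4] proved that
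$$\sum_{\Lambda=\lambda\cup\square}(c(\square)+u)(c(\square)+v)\,\varkappa_\alpha(\lambda,\Lambda)\,\varphi(\Lambda)=(|\lambda|\alpha+uv)\,\varphi(\lambda),$$
and obtained from it a two-parameter family of central Markov chains.

Borodin and Olshanski [1] placed this identity in an infinite-parameter family, indexed by the multiplicative functionals on the algebra of shifted symmetric functions. A member of the family gives a Markov chain only if it is positive. The positive pairs $(u,v)$ are listed in [2, Proposition 1.2]. Rozhkovskaya [12] for $\alpha=1$, and Petrov [11, Theorem 9.3] for all $\alpha$, characterized Kerov's chains under the assumption that the weights factor over boxes.

Here we study positivity in the whole family of [1], assuming no factorization. Theorem 1.6 enlarges Kerov's family by an arbitrary Young diagram $\nu$ and shows that nothing else is positive. The enlargement is easy: it rests on the complementation of Jack polynomials familiar from Selberg integrals [3]. The converse is the main result.

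Sections 1 and 2 contain the statement and the generating series we need. In Section 3 we show that a positive diagram stays positive when its first row or column is deleted. This adapts the removal of poles in Matveev's proof of Kerov's conjecture [7]. Section 4 gives the inequality responsible for rigidity, and Section 5 deduces that there are only finitely many corners. Sections 6 and 7 settle the finite case.

Three things are not covered. We claim nothing for $\alpha=1$. We do not classify nonnegative functionals that have zeros. When $\alpha$ or $1/\alpha$ is an integer, one configuration of non-rational diagrams remains undecided; it is described in Proposition 5.2.

## 1. Virtual diagrams

We first extend Kerov's coordinates to formal series. If $x_1<y_1<\dots<x_d$ are the contents of the corners of a Young diagram $\lambda$, put
$$G_\lambda(w)=\frac{\prod(w-y_k)}{\prod(w-x_k)}=\sum\frac{\mathsf p_k}{w-x_k},\qquad \frac1{G_\lambda(w)}=w-\sum\frac{\mathsf q_k}{w-y_k}.\tag{1.1}$$
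By [4, 6.7 and 7.2], the $\mathsf p_k=\varkappa_\alpha(\lambda,\Lambda)\varphi(\Lambda)/\varphi(\lambda)$ are the Plancherel transition probabilities, and the $\mathsf q_k/\alpha|\lambda|$ are the co-transition probabilities. Adding a box of content $x$ multiplies $G_\lambda$ by
$$\psi_x(w)=\frac{(w-x)(w-x-\alpha+1)}{(w-x-\alpha)(w-x+1)}.$$

The filtered algebra $\Lambda^*$ of shifted symmetric functions is freely generated by the functions $\pi_k=\sum x_i^k-\sum y_i^k$, $k\ge2$, of degree $k-1$ [10, §6]. The shifted Jack functions $P^*_\mu$ form a basis [8]. The top term of $P_\mu^*$ is $P_\mu$, and $P^*_\mu(\lambda)=0$ unless $\lambda\supset\mu$. In the latter case
$$P^*_\mu(\lambda)=\frac{|\lambda|!}{(|\lambda|-|\mu|)!}\,\frac{\dim_\alpha\lambda/\mu}{\dim_\alpha\lambda}.$$
Triangularity gives the following fact.

**(1.2) Lemma.** *If $f\in\Lambda^*$ has degree at most $n$ and vanishes outside an upward closed set $S$ of Young diagrams, then $f$ is a combination of the $P_\mu^*$ with $\mu\in S$ and $|\mu|\le n$.*

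**(1.3) Definition.** A *virtual diagram* with *center* $c$ is a formal series $G(w)=w^{-1}+cw^{-2}+\cdots$ over $\mathbb C$. We evaluate $\Lambda^*$ at $G$ by the rule $\log(wG(w+c))=\sum\pi_kw^{-k}/k$. Put
$$m_G(\mu)=(-1)^{|\mu|}P^*_\mu(G),\qquad t=m_G((1)).$$
A diagram with real center is *positive* if all $m_G(\mu)>0$, and *nonnegative* if all $m_G(\mu)\ge0$.

Diagrams with center $0$ are exactly the multiplicative functionals on $\Lambda^*$. Rational functions $G$ correspond to finite complex sequences $x_k,y_k$. The Pieri rule [8, (5.3)] becomes the summation formula of [1],
$$\sum_{\Lambda:\,\lambda\nearrow\Lambda}\varkappa_\alpha(\lambda,\Lambda)\,m_G(\Lambda)=(t+|\lambda|)\,m_G(\lambda).\tag{1.4}$$
For positive $G$, its normalized terms are the transition probabilities of a central Markov chain. For nonnegative $G$, it shows that the zeros of $m_G$ form an upward closed set.

Put $Q(x)=(x+u)(x+v)$. Kerov's formula is the case of a rectangle [1, §3]:
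$$G(w)=\frac{w+u+v}{Q(w)},\qquad m_G(\mu)=\varphi(\mu)\prod_{\square\in\mu}\frac{Q(c(\square))}\alpha.\tag{1.5}$$
Cutting a Young diagram $\nu$, rotated by $180^\circ$, out of the corner of this rectangle gives
$$G_{u,v,\nu}(w)=\frac{-1}{Q(w)\,G_\nu(-u-v-w)}.$$
We call this diagram and its real translates *admissible* if $Q(c(\square))>0$ for every box $\square\notin\nu$.

**(1.6) Theorem.** *Let $\alpha\ne1$.*

*(a) Every admissible diagram is positive.*

*(b) Every positive rational diagram is admissible.*

*(c) If neither $\alpha$ nor $1/\alpha$ is an integer, every positive virtual diagram is rational, and hence admissible.*

Transposition replaces $\alpha$ by $1/\alpha$ and $G(w)$ by $-\alpha G(-\alpha w)$. It preserves co-transition probabilities. It therefore multiplies each $m_G(\mu)$ by a positive constant, with $\mu$ transposed. So it suffices to treat $\alpha>1$.

We shall use the moves
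$$G[s\to s']=G(w)\,\frac{w-s'}{w-s},\qquad R_sG=G[s\to s+1],\qquad C_sG=G[s\to s-\alpha].$$
For a Young diagram, $R_{y_{d-1}}$ deletes the first row and $C_{y_1}$ deletes the first column. Since $2\alpha t=-\pi_2$,
$$[s\to s']\ \text{ adds }\ s-s'\ \text{ to }\ c,\ \text{ and }\ s'^2-s^2\ \text{ to }\ 2\alpha t-c^2.\tag{1.7}$$
If $c=0$ and $\deg f=n$, then $f(R_sG)$ and $f(C_sG)$ have total degree at most $n$ in $s$ and $G$. They differ from $f(G)$ by terms of degree less than $n$ in $G$. Both claims are immediate on the generators $\pi_k$.

## 2. Two generating series

The values of $m_G$ on columns and rows are collected in two series. Put $e_q=\alpha^qm_G(1^q)$ and $h_p=\frac{(1/\alpha)_p}{p!}m_G((p))$, and
$$\mathcal E(w)=\sum_{q\ge0}\frac{e_q}{\Gamma(q+w-c)},\qquad \mathcal H(w)=\sum_{p\ge0}\frac{h_p}{\Gamma(p-(w-c)/\alpha)}.$$
Transposition exchanges them. For a Young diagram with $N$ rows, the tableau formula [8, (2.4)] gives
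$$\mathcal E(w)=\frac{\prod_{i\le N}(w-\alpha\lambda_i+i-1)}{\Gamma(w+N)}.\tag{2.1}$$
Consequently
$$\mathcal E(w+1)=G(w)\mathcal E(w),\qquad \mathcal H(w-\alpha)=-\alpha G(w)\mathcal H(w).\tag{2.2}$$
After a gamma factor is cleared, these are identities of formal series in $1/w$. They therefore hold for every virtual diagram, and they determine the $e_q$ and $h_p$. It follows that the move $[s\to s']$ acts by
$$\mathcal E\mapsto\mathcal E\,\frac{\Gamma(w-s')}{\Gamma(w-s)},\qquad \mathcal H\mapsto\mathcal H\,\frac{\Gamma((s'-w)/\alpha)}{\Gamma((s-w)/\alpha)}.\tag{2.3}$$
By Gauss's summation of ${}_2F_1(1)$, the new coefficients are
$$e_n(G[s\to s'])=\sum_{q\le n}\frac{(s'-s)_{n-q}\,(s'-c+q)_{n-q}}{(n-q)!}\,e_q(G).\tag{2.4}$$
We record three consequences.

(i) Suppose that $e_q/q!$ grows polynomially, $s'-s$ is fixed, and $s$ lies in a vertical strip. Then $|e_n(G[s\to s'])|\le n!\,(n+2)^Ke^{K|s|}$ for some $K$. This follows from $|1+z/k|\le(1+|\Re z|/k)(1+|\Im z|^2/k^2)^{1/2}$. So (2.3) also holds for the sums of the series.

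(ii) For rational $G$ we recover Nørlund's expansion [9], $\mathcal E=\prod\Gamma(w-y_k)/\prod\Gamma(w-x_k)$, and similarly for $\mathcal H$.

(iii) Say that a sequence has *type* $s$ if its ratio to $\Gamma(q+s)$ has a complete asymptotic expansion in nonnegative powers of $1/q$. If $e_q(G)$ terminates, then $e_q(G[s\to s'])$ has type $s'-c'-1$, where $c'$ is the new center. Its leading coefficient is $\mathcal E(s')/\Gamma(s'-s)$. If $s-s'$ is a positive integer, the new sequence also terminates.

Now let $G$ be nonnegative. Iterating (1.4) gives $\sum_{|\mu|=n}\dim_\alpha\mu\cdot m_G(\mu)=(t)_n$. By the $\alpha$-hook formula [4, 6.10],
$$m_G(\mu)\le\frac{(t)_n}{n!}\prod_{\square\in\mu}(\mathrm{arm}+\mathrm{leg}/\alpha+1).\tag{2.5}$$
So $\mathcal E$ converges in a maximal half-plane $\Re w>a$, and $\mathcal H$ in a maximal half-plane $\Re w<b$. We call $a\ge-\infty$ and $b\le+\infty$ the *abscissae* of $G$. Both functions grow at most exponentially in closed vertical strips within these half-planes.

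By a *positive transform* we mean the Laplace transform of a positive measure on $[0,\infty)$, or a series $\sum A_q/\Gamma(q+w-c)$ with $A_q\ge0$. The beta integral reduces the second kind to the first, after dropping finitely many terms and multiplying by $\Gamma(w+L)$ with $L$ large. By Landau's theorem, a finite abscissa of convergence of a positive transform is a singular point.

**(2.6) Lemma.** *Let $A,B$ be positive transforms. Suppose that $A$ has finite abscissa $a$ and that $B$ continues analytically along $(a,\infty)$. Suppose also that $B=gA+g_0$ just to the right of $a$, with $g,g_0$ real analytic at $a$. Then $g(a)\ge0$.*

*Proof.* By Landau's theorem $B$ converges on $(a,\infty)$. We may assume that both are Laplace transforms. Their Taylor series in $x=(a+\delta-w)/\delta$ then have nonnegative coefficients. If $g(a)<0$ and $\delta$ is small, the series $-g/(1-x/2)$ has positive coefficients. In the identity
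$$\frac B{1-x/2}+\frac{-g}{1-x/2}\,A=\frac{g_0}{1-x/2}$$
the right side converges for $|x|<2$. Hence so does $A$, although $x=1$ is singular. ∎

## 3. Long rows and columns

In this section we express the value of $m_G$ on a diagram with a long column, or a long hook, through its values on columns or hooks alone. We take $c=0$.

Let $(p|q;\mu)$ be the hook with arm $p$ and leg $q$, with $\mu$ placed inside. Put
$$K_\mu(q)=\alpha^q\,m_G(\mu+1^q),\qquad \Theta_\mu(p,q)=\alpha^{q+1}(p\alpha+q+1)\frac{(1/\alpha)_p}{p!}\,m_G(p|q;\mu),$$
and write $\Theta=\Theta_\varnothing$.

**(3.1) Lemma.** *$\Theta(p,q)$ is the coefficient of $s^{-1}$ in $h_p(C_sG)\,e_q(R_sG)/G(s)$.*

*Proof.* The coefficient of $s^{-j}$ in $1/G(s)$ has degree at most $j$. So the proposed expression is an element of $\Lambda^*$ of degree at most $p+q+1$. On a Young diagram it equals $-\sum\mathsf q_k\,h_p(C_{y_k}G)\,e_q(R_{y_k}G)$.

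The move $R_{y_k}$ cancels one linear factor of (2.1). Hence $e_q(R_{y_k}G)=0$ if the diagram has at most $q$ rows. By transposition, $h_p(C_{y_k}G)=0$ if it has at most $p$ columns. By Lemma 1.2 the expression is a multiple of $\Theta(p,q)$, and (1.5) shows that the multiple is $1$. ∎

Let $T_p,T_q$ be the unit shifts, and put
$$S=T_q-q+1,\qquad S_1=\alpha(p+1-T_p),\qquad S_2=T_q-q.$$
These operators have eigenvalue $s$ on $\Gamma(q-1+s)$, $\Gamma(p+1-s/\alpha)$ and $\Gamma(q+s)$ respectively.

**(3.2) Lemma.** *For fixed $\mu$ and large $p,q$,*
$$K_\mu=D_\mu(q;S,G)\,K_\varnothing,\qquad \Theta_\mu=D_\mu(p,q;S_1,S_2,G)\,\Theta.$$
*Here $D_\mu(q;s,G)$ and $D_\mu(p,q;s,s',G)$ are polynomials of total degree at most $|\mu|$ in $s,s',G$, with coefficients written on the left. As $1/q\to0$ and $q/p\to0$, they have complete expansions in these small parameters. Their limits are $m_{C_sG}(\mu)$ and $m_{C_{s'}R_sG}(\mu)$.*

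*Proof.* We treat hooks. The proof for columns is the same with one variable fewer.

By Lemma 1.2, $P^*_\mu P^*_{(p|q;\varnothing)}$ is a combination of the $P^*_{(p+i|q+j;\rho)}$ with $i+j+|\rho|\le|\mu|$. The terms with $|\rho|=|\mu|$ can be read off the product of ordinary Jack polynomials in $q+1$ variables, which is $z_1\cdots z_{q+1}P_{(p)}P_\mu$. By the Pieri rule [6, VI.6.24], only $\rho=\mu$ occurs. Its coefficient is a rational function $\gamma(p)$ tending to $1$. Induction on $|\mu|$ now produces $D_\mu$, and shows that its part of degree $|\mu|$ in $G$ is that of $m_G(\mu)/\gamma(p)$.

The remainder $D_\mu-m_G(\mu)/\gamma(p)$ lies in the finite-dimensional space $V$ of polynomials of total degree at most $|\mu|$ and of degree less than $|\mu|$ in $G$. Call $(s,s',G)$ a *test point* if $s,s'$ are generic and $C_{s'}R_sG$ is a translated Young diagram with fewer than $|\mu|$ boxes. By Lemma 1.2 no nonzero element of $V$ vanishes at all test points. Choose $\dim V$ of them that determine the elements of $V$.

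At a test point $\Theta_\mu=0$. Indeed, this holds when $s,s'$ make $G$ a Young diagram, and the identity is polynomial in $s,s'$.

By Lemma 3.1, $\Theta$ is a sum over the zeros $y$ of $G$. By (iii) of Section 2, $e_q(R_yG)$ has type $s'$, except that it has type $s'+1$ for $y=s'$. Similarly $h_p(C_yG)$ has type $-s/\alpha$, except that it has type $1-s/\alpha$ for $y=s$. For $y=s$ both leading coefficients are nonzero, so this term dominates as $q/p\to0$. Applying the operators to each factor, we find that $S_1^iS_2^j\Theta/\Theta$ has a complete expansion with leading term $s^is'^j$.

The equations $\Theta^{-1}D_\mu\Theta=0$ at the chosen points thus form a linear system for the remainder. Its matrix tends to an invertible one, and $m_{C_{s'}R_sG}(\mu)$ satisfies the limiting equations. Cramer's rule finishes the proof. ∎

Suppose that $e_q/q!$ grows polynomially and that $\mathcal E$ continues holomorphically to $\Re w>a$. Then
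$$\sum_{q\ge q_0}\frac{K_\mu(q)}{\Gamma(w+q)}=m_{C_wG}(\mu)\,\mathcal E(w)+(\text{a function holomorphic for }\Re w>a-1).\tag{3.3}$$
To see this, note that $S$ multiplies such a series by $w$, up to an entire function. A factor $q^{-k}/\Gamma(w+q)$ expands, to any order, in the functions $1/\Gamma(w+q+l)$ with $l\ge k$, with coefficients polynomial in $w$. Taking enough terms in Lemma 3.2 makes the remainder converge.

**(3.4) Proposition.** *If $G$ is nonnegative and $a$ is finite, then $C_aG$ is nonnegative. It is positive if $G$ is. The same holds for $R_bG$ when $b$ is finite.*

*Proof.* The first claim follows from (3.3) and Lemma 2.6. By Lemma 1.2, $m_G(\mu+1^q)$, viewed as a function of $C_sG$, is a combination of the $m_{C_sG}(\rho)$ with $\rho\supset\mu$. So a zero of $m_{C_aG}$ produces a zero of $m_G$. Transposition gives the statement for rows. ∎

We call these operations a *$C$-step* and an *$R$-step*. Diagrams obtained by finitely many steps are *descendants* of $G$. By (2.3) and Landau's theorem:

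- A $C$-step does not increase $a$, and it multiplies $\mathcal H$ by $\alpha/(a-\alpha-w)$.
- An $R$-step does not decrease $b$, and it divides $\mathcal E$ by $w-b-1$. The new $a$ is at most $\max(a,b+1)$.

## 4. An inequality coming from hooks

From now on $\alpha>1$. We let the arm and the leg of a hook grow together, with $p$ of order $q^\alpha$.

**(4.1) Lemma.** *Let $G$ be nonnegative with center $0$. For $\Re w\gg0\gg\Re z$,*
$$\frac1\alpha\sum_{p,q\ge0}\frac{\Theta(p,q)}{\Gamma(p+2-z/\alpha)\Gamma(q+2+w)}=\frac{\mathcal E(w)\mathcal H(z-\alpha)+\alpha\,\mathcal E(w+1)\mathcal H(z)}{w-z}-\mathcal E(w+1)\mathcal H(z-\alpha).$$

*Proof.* By Lemma 3.1 and (2.3), the left side is formally $\mathcal E(w+1)\mathcal H(z-\alpha)$ times
$$[s^{-1}]\,\frac1{G(s)(w-s)(s-z)}=\frac{1/G(w)-1/G(z)}{w-z}-1,$$
where we expand in $s/w$ and $s/z$. Now use (2.2).

By (2.5), $\Theta/p!q!$ grows polynomially. After multiplication by $w-z$, both sides are absolutely convergent series in the same reciprocal gamma functions. The formal identity says that their coefficients agree. ∎

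Let $G$ be positive, with $a<b+1$. Write $G^{(j)}$ for the result of $j$ successive $C$-steps, made at $a=a_1\ge a_2\ge\cdots$, and $\mathcal E^{(j)}$ for its series. Put $a_0=+\infty$ and
$$B_sG=C_{s+1}R_sG=G[s\to s+1-\alpha],\qquad g_j(s)=\prod_{k=1}^j\frac{\Gamma(a_k-s+\alpha-1)}{\Gamma(a_k-s)}.$$
Assume that $a_j>a-1$. By (2.3),
$$g_j\mathcal E=(-1)^jU_j\,\mathcal E^{(j)},\qquad U_j(s)=\prod_{k=1}^j\frac{\Gamma(1+s-a_k)\,\Gamma(a_k-s+\alpha-1)}{\Gamma(1+a_k-s)\,\Gamma(s-a_k+\alpha)}.\tag{4.2}$$
The function $U_j$ is holomorphic for $a-1<\Re s<a_j+\alpha-1$ and positive on $(a-1,a_j]$.

For a polynomial $f$ and real $\xi$, define
$$\Phi_j[f](\xi)=\frac1{2\pi i}\int_{\Re s=\sigma_1}\mathcal E(s)\mathcal H(s-\alpha)\,g_jf\,e^{s\xi+s^2}ds+\frac\alpha{2\pi i}\int_{\Re s=\sigma_2}\mathcal E(s+1)\mathcal H(s)\,g_jf\,e^{s\xi+s^2}ds.$$
Here $\sigma_1,\sigma_2\in(a-1,a_j+\alpha-1)$ satisfy $a_{j+1}<\sigma_1<b+\alpha$ and $\sigma_2<b$. By (4.2) their choice does not matter.

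**(4.3) Proposition.** *Under these assumptions, $\Phi_j[m_{B_sG^{(j)}}(\mu)](\xi)\ge0$ for all $\mu$ and $\xi$.*

*Proof.* Let $j=0$. A translation of $G$ only shifts $\xi$ and introduces a positive factor, so we may take $c=0$. The weight
$$\chi_T(p,q)=\frac1{(2\pi i)^2}\iint\frac{p^{z/\alpha-1}q^{-w-1}}{p!\,q!}\,e^{T(w-z)+w\xi+(z^2+w^2)/2}\,dz\,dw,$$
integrated over vertical lines, is positive. It is $1/(pq\,p!q!)$ times a product of Gaussians in $\log p-\alpha T$ and $\log q-T-\xi$.

Sum $\Theta_\mu\chi_T$ over the region $|\log p-\alpha T|\le\varepsilon T$, $|\log q-T|\le\varepsilon T$, with $\varepsilon$ small. The sum is nonnegative, and we compute its limit as $T\to\infty$.

In this region $1/q$ and $q/p$ are exponentially small. Expand $D_\mu$ by Lemma 3.2. Then expand the powers of $p$ and $q$ under the integral in the kernels of Lemma 4.1, using Stirling's formula. The constants in the remainders grow at most exponentially in $\Im z$ and $\Im w$. Since every $S_1^kS_2^l\Theta/p!q!$ grows polynomially, finitely many terms give the sum up to $o(1)$.

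Shifting contours shows that each resulting weight, multiplied by $p!q!$, decays faster than any power of $(p/e^{\alpha T})^{\pm1}$ and $(q/e^T)^{\pm1}$. We may therefore sum over all $p,q$ and sum by parts. This replaces $S_1$ by $z$ and $S_2$ by $w+1$.

A correction of order $p^{-l}q^{l-k}$, with $k,l\ge0$, shifts the variables of the kernel. After the shift is undone, it carries the factor $e^{-T(k+(\alpha-1)l)}$. This tends to $0$ unless $k=l=0$, because $\alpha>1$.

Each term is now a double integral of the right side of Lemma 4.1 against $e^{T(w-z)}$, a polynomial and a Gaussian. Treat its three summands separately. Since $a<b+1$, in each of them the contours can be moved until $\Re w<\Re z$, and the double integral then tends to $0$. Only the residues at $w=z$ remain, and they do not depend on $T$. The limit is therefore $\alpha\,\Phi_0[m_{B_sG}(\mu)](\xi)$.

To pass from $j-1$ to $j$, choose lines that are allowed for both indices. For $s$ on these lines, the series of $B_sG^{(j-1)}$ is
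$$\mathcal E^{(j-1)}(w)\,\frac{\Gamma(w-s+\alpha-1)}{\Gamma(w-s)}.$$
The second factor is holomorphic in a half-plane containing $a_j$. The center of this diagram does not depend on $s$. Apply $\Phi_{j-1}$ to the identity (3.3) for this diagram; the bounds in (i) of Section 2 justify this. By induction the left side becomes a positive transform. Lemma 2.6 at $w=a_j$ gives the required inequality. ∎

**(4.4) Corollary.** *Suppose also that $a_{j+1}>a-1$. Then some positive transform, convergent for $w>a_{j+1}$, differs from*
$$(-1)^jU_j(w)\,e^{w^2}\,\mathcal H(w-\alpha)\,\mathcal E^{(j)}(w)$$
*by a function analytic at $a_{j+1}$. In particular, $(-1)^j\mathcal H(a_{j+1}-\alpha)\ge0$.*

*Proof.* Take $\int_0^\infty\Phi_j[1](\xi)e^{-w\xi}d\xi$. The second integral in $\Phi_j$ is $O(e^{\sigma_2\xi})$, and we may choose $\sigma_2<a_{j+1}$. The first has the displayed function as its two-sided Laplace transform. Its part over $\xi<0$ is holomorphic for $\Re w<\sigma_1$. The last claim is Lemma 2.6. ∎

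## 5. Positive diagrams have finitely many corners

Let $G$ be positive. Let $(a_\infty,\infty)$ be the maximal ray along which $\mathcal E$ continues meromorphically, and let $(-\infty,b_\infty)$ be that of $\mathcal H$. By (2.3) these rays are the same for all descendants.

Under repeated $C$-steps, $a$ decreases to $a_\infty$; the steps stop if $a=-\infty$. Indeed, a step at a pole lowers its order and creates no pole nearby. Similarly, repeated $R$-steps raise $b$ to $b_\infty$. Making $C$-steps first, and then $R$-steps for as long as $b<\sigma$, we obtain:
$$\text{if }a_\infty-1<\sigma<b_\infty,\text{ then some descendant has }a<\sigma+1\text{ and }b\ge\sigma.\tag{5.1}$$

**(5.2) Proposition.** *A positive diagram is rational, except possibly when $\alpha$ is an integer and $a_\infty=b_\infty+1$.*

*Proof.* **Case 1: $a_\infty\ge b_\infty+1$.** Translate so that $a_\infty=0$. Write $\alpha=n+\beta$ with $n$ an integer and $0\le\beta<1$. Fix a small generic $\varepsilon>0$. Passing to a descendant, we may assume that $a<\varepsilon$, and also that $b\ge-\alpha$ if $b_\infty>-\alpha$.

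Make $J$ $C$-steps, followed by an infinite sequence of $R$-steps. For $0\le k<n$, let $N_k$ be the number of these $R$-steps made at points below $\tau_k=k-\alpha+\varepsilon$, and put $N_{-1}=0$. If $b_\infty<\tau_k$, then $N_k=\infty$.

Otherwise count the poles minus the zeros of $\mathcal H$ on $[-\alpha,\tau_k)$. After the $C$-steps the count is $J-O(1)$. The $N_k$ steps lower it by $N_k$ and raise it by $N_{k-1}$, and no pole is left. Thus $N_k\ge J+N_{k-1}-O(1)$. In all cases $N_k\ge(k+1)J-O(1)$.

Stop after $\lfloor\alpha J\rfloor$ $R$-steps. The center has returned to within distance $1$ of its initial value. Every $R$-step is made at a point at most $b_\infty\le-1$. By (1.7), the increase of $2\alpha t$ is at most
$$J\Big(\alpha^2+\sum_{k<n}(2\tau_k+1)-\beta\Big)+O(1)=J(\beta^2-\beta+2n\varepsilon)+O(1).$$
If $\beta>0$, this makes $t$ negative for large $J$, which is impossible. If $\beta=0$ and $b_\infty<-1$, replace $\tau_{n-1}$ by $b_\infty$ to reach the same conclusion. Only the stated exception remains.

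**Case 2: $b_\infty\le a_\infty<b_\infty+1$.** By (5.1) we may assume that $a<b+1$ and $a<a_\infty+1$. Corollary 4.4 then applies for every $j$.

If all $a_j>a_\infty$, the numbers $\mathcal H(a_{j+1}-\alpha)$ are eventually nonzero and of one sign. This contradicts the corollary.

Otherwise $a_j=a_\infty$ for large $j$. Write $\mathcal H(w-\alpha)=(w-a_\infty)^kH(w)$ with $H(a_\infty)\ne0$. By (2.3), $(w-a_\infty)^k\mathcal E^{(j)}$ equals $\mathcal E^{(j+k)}$ times a function positive at $a_\infty$. Corollary 4.4 and Lemma 2.6 give $(-1)^jH(a_\infty)\ge0$ for all large $j$. This is again a contradiction.

**Case 3: $a_\infty<b_\infty$.** Passing to descendants shows that $\mathcal E$ and $\mathcal H$ are meromorphic in the half-planes $\Re w>a_\infty$ and $\Re w<b_\infty$. Fix $\sigma\in(a_\infty,b_\infty)$ and put
$$W(w)=\mathcal E(w)\mathcal H(w-\alpha)+\alpha\,\mathcal E(w+1)\mathcal H(w).$$

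Suppose that $W\equiv0$. Then $\mathcal E(w+1)/\mathcal E(w)$ and $-\mathcal H(w-\alpha)/\alpha\mathcal H(w)$ glue to a meromorphic function on $\mathbb C$. For a descendant with $a<\sigma$, dominated convergence gives $\Gamma(w-c)\mathcal E(w)\to1$ as $w\to\infty$ in $\Re w\ge\sigma$. The same argument applies to $\mathcal H$ in $\Re w\le\sigma$. So the glued function is asymptotic to $1/w$, and hence rational. By (2.2) its expansion is $G$.

It remains to exclude $W\not\equiv0$, a property shared by all descendants. Choose a descendant as in (5.1), and the least $j\ge0$ with $a_{j+1}<\sigma$. Both lines in $\Phi_j$ can be placed at any point of the interval $I=(\max(a_{j+1},a-1),\sigma)$. Taking two-sided Laplace transforms in Proposition 4.3 gives
$$W(s)g_j(s)\,m_{B_sG^{(j)}}(\mu)\ge0,\qquad s\in I.$$
Compare with $\mu=\varnothing$ and use continuity in $s$. We obtain
$$B_sG^{(j)}\text{ is nonnegative for all }s\in I.\tag{5.3}$$
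Likewise, any descendant $G$ with $a<b$ has $B_sG$ nonnegative for $a<s<b$.

We claim that *no descendant has $a<b$.* If $a$ is finite, take $s$ slightly larger than $a$. The multiplier $\Gamma(w-s+\alpha-1)/\Gamma(w-s)$ of $\mathcal E$ is then negative at $a$, contrary to Lemma 2.6.

If $a=-\infty$, take a generic $s\ll0$. For $s-\alpha<y<s$, the leftmost singularity of the series $\mathcal H$ of $G[s\to y]$ is a pole at $y$. So an $R$-step replaces $y$ by $y+1$.

- If $\alpha$ is not an integer, then $G[s\to s+k-\alpha]$ is nonnegative for $k=1,2$. The residues at the rightmost poles give $\mathcal E(s+k-\alpha)/\Gamma(k-\alpha)\ge0$. The two gamma values have opposite signs. So $\mathcal E$ vanishes on a ray, which is impossible.
- If $\alpha$ is an integer, then $G[s\to s-1]$ is nonnegative. By (2.4), $e_{q+1}\ge(q+s-c-1)e_q$. This forces $a\ge s$.

This proves the claim.

Now fix a generic $s\in I$. Then $s+\mathbb Z+\alpha\mathbb Z$ avoids the abscissae of all descendants and the real zeros of their series. Start from (5.3), with $\tilde G=G^{(j)}$ and $y=s+1-\alpha$.

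While $b(\tilde G)<s-1$, apply an $R$-step to $\tilde G[s\to y]$. It is made at $\min(y,b(\tilde G))$. So it either raises $y$ by $1$ or is an $R$-step of $\tilde G$. The process ends with $y<s$ and, by the claim,
$$s-1<b(\tilde G)\le a(\tilde G)<s.$$
If $y>a(\tilde G)$, one $C$-step replaces $y$ by $y-\alpha$. Thus $\tilde G[s\to y]$ is nonnegative for some $y<a(\tilde G)$. But $\Gamma(w-y)/\Gamma(w-s)$ is negative at $w=a(\tilde G)$, contrary to Lemma 2.6. ∎

## 6. Boxes at the complex corners

Boxes added at the poles of a rectangle create no poles of $\mathcal E$ or $\mathcal H$. They have to be excluded by a different argument.

In this section $v=\bar u\notin\mathbb R$. Let $G_0$ be the rectangle (1.5), and let $\mathbb P_n,\mathbb E_n$ refer to Kerov's chain at time $n$. Let $\mathcal B$ be the algebra of functions of $\mu$ generated by $\Lambda^*$ and by the values and derivatives of $G_\mu^{\pm1}$ at nonreal points.

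**(6.1) Lemma.** *If $\rho\in\mathcal B$ and $\rho(\varnothing)\ne0$, then $\limsup\mathbb E_n|\rho|>0$.*

*Proof.* The chain adds a box at $x_k$ with probability $Q(x_k)\mathsf p_k/(n\alpha+uv)$. Put $I(\mu)=\sum\mathsf p_k/Q(x_k)=|\Im G_\mu(-u)/\Im u|$. Then
$$\mathbb E_n\sum_{\square\in\mu}\frac1{Q(c(\square))}=\sum_{k<n}\frac1{k\alpha+uv},\qquad \mathbb E_n\sum_{\square\in\mu}\frac1{Q(c(\square))^2}=\sum_{k<n}\frac{\mathbb E_kI}{k\alpha+uv}.$$
Suppose that exactly $l\ge1$ rows of $\mu$ contain a box of nonnegative content. Each of them contains a box of content in $[0,\alpha)$. Also, $\mu$ is covered by $l$ rows and $l$ columns. Both sums over boxes are therefore comparable to $l$, uniformly in $\mu$. Hence $\limsup\mathbb E_nI>0$.

The Stieltjes transforms of positive measures of mass at most $1$ form a compact space, under locally uniform convergence off $\mathbb R$. Call a nonzero element $G_*$ *charged* if $\limsup\mathbb P_n(G_\mu\in U)>0$ for each neighborhood $U$ of $G_*$. Since $I$ is bounded and continuous, a charged element exists.

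The zeros and poles of any $G_\mu$ are at least $1$ apart. So $G_*$ is meromorphic. By the argument principle, its zeros and poles are exactly the limits of those of $G_\mu$ as $G_\mu\to G_*$.

Let $x$ be a pole of $G_*$. For $G_\mu$ near $G_*$, let $\Lambda$ be obtained by adding the box at the pole near $x$. The map $\mu\mapsto\Lambda$ is injective, and centrality gives
$$\mathbb P_{n+1}(\Lambda)\,\frac{\mathsf q}{(n+1)\alpha}=\mathbb P_n(\mu)\,\frac{Q(c(\square))\,\mathsf p}{n\alpha+uv}.$$
Here $\mathsf p,\mathsf q$ are the corresponding weights in (1.1), and they have finite nonzero limits. Hence
$$\mathbb P_{n+1}(\Lambda)\ge\mathrm{const}\cdot\mathbb P_n(\mu),\tag{6.2}$$
and $G_*\psi_x$ is charged. If $G_*$ has finitely many poles, it is a multiple of a translate of some $G_\lambda$, and we can add boxes to increase their number. So there are charged elements with arbitrarily many poles.

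Regard $\rho$ as a function on all finite products $w^{-1}\psi_{x_1}\psi_{x_2}\cdots$ with real $x_i$. Put $A_xF(G)=F(G\psi_x)$. These operators commute. They multiply each value $G(w)$ by $\psi_x(w)$, and they add constants to the $\pi_k$ and to the derivatives of $\log G$. Thus $\rho$ generates a finite-dimensional invariant space. A common eigenvector in it has the form $\chi(G)=\prod G(w_i)^{n_i}$, with nonreal $w_i$ and integers $n_i$.

Write $\chi$ as a combination of functions $A_{x_1}\cdots A_{x_k}\rho$ with $k\le k_0$. On our space, $A_x$ is a rational function of $x$ without real poles. By Lagrange interpolation there is an $L$ such that each $A_x$ is a combination of its values at any $L$ distinct real points. The coefficients depend continuously on these points.

Take a charged $G_*$ with $k_0L$ poles, and use a separate group of $L$ poles for each factor. For $G_\mu$ in a small neighborhood $U$ of $G_*$ we get
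$$0<\mathrm{const}\le|\chi(G_\mu)|\le\mathrm{const}\sum_X|\rho(\mu\cup X)|.$$
Here $X$ runs over the sets of at most $k_0$ boxes at the chosen poles. By (6.2), $\mathbb P_n(G_\mu\in U)\le\mathrm{const}\sum_{k\le k_0}\mathbb E_{n+k}|\rho|$. ∎

**(6.3) Proposition.** *If $G=(w+u+v)\,G_{\lambda^1}(w+u)\,G_{\lambda^2}(w+v)$ is positive, then $\lambda^1=\lambda^2=\varnothing$.*

*Proof.* We first show that $\rho=m_G/m_{G_0}$ belongs to $\mathcal B$. Put $J_\mu=P_\mu/\varphi(\mu)$ and $\partial=\partial/\partial p_1$. Let $\mathsf LJ_\mu=(\sum_{\square\in\mu}c(\square))J_\mu$. This is the Laplace–Beltrami operator, which has second order in the power sums. In the notation of (1.1),
$$p_1J_\mu=\sum\mathsf p_kJ_{\mu\cup\square_k},\qquad \partial J_\mu=\alpha^{-1}\sum\mathsf q_kJ_{\mu\setminus\square_k}.$$

Extend $P_\mu\mapsto P_\mu^*$ linearly. The dimension formula says that
$$f^*(\lambda)=\langle fe^{p_1},J_\lambda\rangle/\langle e^{p_1},J_\lambda\rangle,\tag{6.4}$$
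where the denominator is $\alpha^{|\lambda|}$. Since $\partial$ is adjoint to $p_1/\alpha$ and $\mathsf L$ is self-adjoint,
$$(f+\partial f)^*(G)=\sum\mathsf p_k\,f^*(G\psi_{x_k}),\qquad (e^{-p_1}\mathsf Le^{p_1}f)^*(G)=\Sigma(G)f^*(G).\tag{6.5}$$
Here $\Sigma\in\Lambda^*$ is the sum of contents. Both identities are polynomial in $G$, so they extend to rational $G$ with simple poles. The conjugated operator is a noncommutative polynomial in $\mathsf L$ and $p_1$.

Consider the linear functionals $J_\mu\mapsto J_\mu^*(G_0)F(\mu)$ with $F\in\mathcal B$. This class is stable under composition with $\mathsf L$. Composition with $p_1$ or $\partial$ replaces $F$, up to a constant, by
$$\sum\mathsf p_kQ(x_k)F(\mu\cup\square_k)\qquad\text{or}\qquad\sum\mathsf q_k\frac{F(\mu\setminus\square_k)}{Q(y_k-\alpha+1)}.$$
Each is a sum of residues of a rational function at its real poles. Replace it by minus the sum of the other residues, at fixed nonreal points and at infinity. This shows that it lies in $\mathcal B$.

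By the first identity in (6.5), if $f\mapsto f^*(G)$ is in the class, so is a combination of the functionals of the $G\psi_{x_k}$ with nonzero coefficients. By the second, these are eigenvectors with distinct eigenvalues $\Sigma(G)+x_k$. So each of them is in the class. Induction on $\Delta=|\lambda^1|+|\lambda^2|$ gives $\rho\in\mathcal B$.

Finally, $t(G_0)=t(G)+\Delta$. If $G$ is positive and $\Delta>0$, then $\mathbb E_n|\rho|=(t)_n/(t+\Delta)_n\to0$. This contradicts Lemma 6.1. ∎

## 7. The classification

We now prove Theorem 1.6. Write a translate of $G_{u,v,\nu}$ as $-1/\big(Q(w)G_\nu(y-w)\big)$, with $Q$ translated as well. Its center is $c=-u-v-y$. It is admissible if $Q(c+c(\square))>0$ for all $\square\notin\nu$.

By (ii) of Section 2, the rightmost pole of $\mathcal E$ is $y+\nu'_1$, unless it is cancelled by $1/\Gamma(w+u)\Gamma(w+v)$. It is cancelled exactly when $Q(c+c(\square))=0$ for a box of the first column outside $\nu$. Rows are similar. For an admissible diagram we thus have
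$$a=y+\nu'_1,\qquad b=y-\alpha\nu_1.\tag{7.1}$$
The moves $C_a$ and $R_b$ delete the first column or row of $\nu$, replace $y$ by $y-\alpha$ or $y+1$, and preserve admissibility.

*Proof of Theorem 1.6(a).* Let $M$ be the linear functional on symmetric functions whose value at $P_\mu$ is given by (1.5). Then
$$M(P_\nu)\,m_{G_{u,v,\nu}}(\mu)=M(P_\mu P_\nu).\tag{7.2}$$
It suffices to check this for large true rectangles $(r^N)$. There it follows from (6.4) and orthogonality on the torus. Indeed, $(z_1\cdots z_N)^rP_\nu(z^{-1})$ is the Jack polynomial of the complement of $\nu$.

Suppose that $Q$ is positive on all contents. By [5, Theorem B], for homogeneous $f$ the number $M(f)/(uv/\alpha)_{\deg f}$ is an average of multiplicative functionals that are nonnegative on all Jack functions. So (7.2) shows that $G_{u,v,\nu}$ is nonnegative.

The contents outside $\nu$ fill the lattice $\mathbb Z+\alpha\mathbb Z$ when $\alpha$ is rational, and are dense otherwise. So the only other admissible case has $u=v$ real. It is a limit of the cases $(u+i\varepsilon,u-i\varepsilon)$.

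Finally, let $m_G(\mu)=0$, and let $\bar\mu$ be $\mu$ without its first column. Then $K_{\bar\mu}(q)=0$ for large $q$. Since $a$ is a pole, (3.3) gives $m_{C_aG}(\bar\mu)=0$. Repeating this leads to $m(\varnothing)=0$, which is false. ∎

**(7.3) Lemma.** *A positive rational diagram has a descendant of the form $(w-y)\,G_{\lambda^1}(w+u)\,G_{\lambda^2}(w+v)$, in which all further steps are made at the current position of $y$.*

*Proof.* List the zeros $y$ and the poles $x$ with multiplicity. A *vertical matching* is a set of disjoint pairs $(y,x)$ whose length $x-y$ is a positive integer. A *horizontal matching* is defined in the same way, with length $(y-x)/\alpha$.

Among all descendants equipped with one matching of each kind, choose one by three successive criteria:

1. the fewest zeros;
2. the most pairs;
3. the least total length.

Write $\mathcal E=\mathcal E_0\prod\Gamma(w-y)$, with the product over the vertically unmatched zeros. Then $\mathcal E_0$ is entire. It does not vanish at an unmatched $y$, since otherwise we could add a pair or shorten one. There is at least one unmatched zero, since otherwise $e_q$ would terminate.

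So a $C$-step lowers by $\alpha$ an unmatched zero that is real and has maximal real part among the unmatched ones. This zero is horizontally unmatched too. Otherwise the step would shorten its pair or cancel it. Thus the step preserves both matchings and their optimality.

Repeated $C$-steps eventually move every vertically unmatched zero. The same reasoning applies to rows. Hence both matchings leave the same real zeros $y_1\le\dots\le y_r$ unmatched, with $a=y_r$ and $b=y_1$. The remaining zeros and the poles form $r+1$ paths of alternating horizontal and vertical pairs. Each path is the border of a translated Young diagram. Moreover,
$$\mathcal H=\mathcal H_0\prod_k\Gamma((y_k-w)/\alpha).$$
The entire function $\mathcal H_0$ is unchanged by steps and never vanishes at a current position of any $y_k$.

Suppose that $r\ge2$. By (5.1) we may assume that $y_r-y_1<1$. Then $a_2=y_{r-1}>a-1$. Corollary 4.4 with $j=1$ gives $\mathcal H_0(y_{r-1}-\alpha)\le0$. After two $C$-steps, however, $y_{r-1}-\alpha$ is the leftmost pole of $\mathcal H$. Positivity then forces $\mathcal H_0(y_{r-1}-\alpha)>0$. Hence $r=1$. ∎

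**(7.4) Lemma.** *If $G$ is positive and rational, and one step takes it to an admissible diagram, then $G$ is admissible.*

*Proof.* The argument works for every $\alpha$, so by transposition we may assume that $\tilde G=R_bG$ is admissible. Let $y,\nu$ be its data. We have $\mathcal E=(w-b-1)\tilde{\mathcal E}$.

The successive $C$-steps of $\tilde G$ are made at the points $a_j=y+\nu'_j-(j-1)\alpha$, which tend to $-\infty$. As long as $a_j\ne b+1$, they are also the $C$-steps of $G$, and Lemma 2.6 gives $a_j>b+1$. Therefore $b+1=a_j$ for some $j$.

If $\nu'_j>0$, then $b>y-\alpha\nu_1=b(\tilde G)$. This is impossible, since an $R$-step does not decrease $b$. So $j-1\ge\nu_1$ and $b=y-1-(j-1)\alpha$. This means that $G$ has the required form, with data $y-1$ and $(j-1,\nu_1,\nu_2,\dots)$.

The inequalities for $Q$ are inherited from $\tilde G$ in all rows but the first. For rational $\alpha$, those rows already contain every content. For irrational $\alpha$, they give $Q\ge0$. A zero in the remaining part of the first row would cancel the pole of $\mathcal H$ at $b$. ∎

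*Proof of Theorem 1.6(b), (c).* Take the descendant given by Lemma 7.3, and put $\Delta=|\lambda^1|+|\lambda^2|$. Computing $\pi_2$ gives
$$t=Q(c)/\alpha-\Delta.$$
Further steps move the center to any point $c-i+j\alpha$ with integers $i,j\ge0$, and $t$ stays positive. Hence $Q$ has real coefficients.

If $u,v$ are real, bring the center within $1/2$ of $-(u+v)/2$. Then $Q(c)\le1/4$, so $\Delta=0$. If they are not real, then $\Delta=0$ by Proposition 6.3.

The descendant is therefore a positive rectangle, and it is admissible by (1.5). Applying Lemma 7.4 backwards along the steps proves (b). Part (c) follows from (b) and Proposition 5.2. ∎
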